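\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[text={6.5in,9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\widehat{P}}
\newcommand{\Q}{\widehat{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lk}{\operatorname{lk}}

\title{A Short Proof of the Bridge Number Bound\\ for Dehn Surgeries with Three Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zufelt proved that if $r$-surgery on a knot of bridge number $b$ in $S^3$ has more than two prime summands, then $|r|\le b$. His proof depends on the great web theorem of Gordon and Luecke, Parry's theorem on types, and Hoffman's theorem on great cycles. We give a proof that quotes none of these. Beyond the known form of such a manifold and Gabai's thin position lemma, it uses only linking numbers, Euler characteristics and cut-and-paste.
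\end{abstract}

\section{Introduction}

Write $S^3_r(K)$ for the manifold obtained by Dehn surgery of slope $r$ on a nontrivial knot $K\subset S^3$. The Cabling Conjecture of Gonz\'alez-Acu\~na and Short \cite{GAS} predicts that this manifold is reducible only when $K$ is a cable and $r$ is the cabling slope. Those surgeries have exactly two prime summands, which suggests a weaker statement.

\begin{conjecture}[Two Summands Conjecture]
No Dehn surgery on a knot in $S^3$ has more than two prime summands.
\end{conjecture}

The form of a counterexample is known from work of Gordon and Luecke \cite{GL87}, Valdez S\'anchez \cite{VS} and Howie \cite{How02}; see \cite[\S\S1--2]{How10}.

\begin{theorem}\label{thm:form}
If $S^3_r(K)$ has more than two prime summands, then $r$ is an integer and $S^3_r(K)\cong L_1\#L_2\#Z$, where $L_1,L_2$ are lens spaces of coprime orders $l_1,l_2\ge2$ and $Z\ne S^3$ is a prime integral homology sphere. In particular $|r|=l_1l_2$.
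\end{theorem}

For such a surgery on a knot of bridge number $b$, Sayari \cite{Say} showed that $|r|\le(b-1)(b-2)$, and Howie \cite{How10} that $|r|\le b(b+2)/4$. Zufelt then found a linear bound, and our purpose is to give it a simpler proof.

\begin{theorem}[Zufelt \cite{Zuf}]\label{thm:main}
If $S^3_r(K)$ has more than two prime summands, then $|r|\le b$, where $b$ is the bridge number of $K$. Hence the Two Summands Conjecture is true for knots with $b\le5$.
\end{theorem}

We keep Zufelt's plan, which is to find a \emph{great web} in a graph of intersection and show that $l_1l_2$ divides its number of vertices. His final count is short, and we reuse it in Proposition \ref{prop:div}. The difficulty of his proof lies in three inputs to that count, two of which he has to extend beyond their published forms. Each is replaced here by a direct argument.

\begin{enumerate}
\item \emph{Parry's theorem} \cite{Par}, that representing all types implies torsion, is replaced by one paragraph on linking numbers (Lemma \ref{lem:link}).
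\item \emph{The great web theorem} of Gordon and Luecke (\cite{GL89}, see also \cite{Gor}) is needed for a disconnected surface. We use their ideas of types, index counts and derivatives of types. However, one derivative rule (Lemma \ref{lem:derive}) and one minimal choice replace their long induction, and connectedness plays no role.
\item \emph{Hoffman's theorem} \cite{Hof}, that there are no strict great cycles, is needed for spheres that may not be globally minimal. Hoffman finds a special pair of two-cornered faces, by an argument later simplified by Lee, Oh and Teragaito \cite{LOT}. We also use two-cornered faces, but find a suitable pair by the pigeonhole principle (Lemma \ref{lem:ghost}).
\end{enumerate}

The only results we quote, other than classical ones, are Theorem \ref{thm:form} and Gabai's lemma (Theorem \ref{thm:gabai}). Both are also starting points of \cite{Zuf}. Section \ref{sec:background} sets up the graphs. Section \ref{sec:div} proves the divisibility statement and deduces Theorem \ref{thm:main}, and Section \ref{sec:exist} supplies the web.

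\section{Background}\label{sec:background}

From now on $M=S^3_r(K)\cong L_1\#L_2\#Z$ is as in Theorem \ref{thm:form}. Let $X$ be the exterior of $K$, and $K'\subset M$ the core of the filling solid torus. For a surface $F\subset M$ transverse to $K'$, put $\|F\|=|F\cap K'|$. The spheres and graphs below are those of Howie \cite{How10}.

\subsection{The spheres}

The three summands have different first homology groups. By uniqueness of the prime decomposition, when $M$ is cut along disjoint spheres each summand lies in exactly one piece. For $i=1,2$, let $\P_i$ be a sphere separating $L_i$ from $Z$ with $p_i=\|\P_i\|$ as small as possible. Then $p_i$ is even, and it is positive because $X$ is irreducible.

Suppose a disk $D$ meets $\P_i$ exactly in $\partial D$, which divides $\P_i$ into disks $R$ and $R'$. Then $\P_i\cup D$ cuts $M$ into three pieces, bounded by $\P_i$, $D\cup R$ and $D\cup R'$. As $L_i$ and $Z$ lie in different pieces,
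\begin{equation}\label{eq:swap}
\text{one of the spheres $D\cup R$ and $D\cup R'$ separates $L_i$ from $Z$.}
\end{equation}

\begin{lemma}\label{lem:half}
If a sphere $\Sigma$ with $\|\Sigma\|<p_i$ meets $\P_i$ exactly in a disk $R$, then $\|R\|\le\frac12\|\Sigma\|$.
\end{lemma}

\begin{proof}
Write $\Sigma=D\cup R$. By minimality of $p_i$, the sphere given by \eqref{eq:swap} is $D\cup R'$. So $\|D\|+\|R'\|\ge p_i=\|R\|+\|R'\|$, that is, $\|D\|\ge\|R\|$.
\end{proof}

We may take $\P_1$ and $\P_2$ to be disjoint. Indeed, among the disks in either sphere bounded by a circle of intersection, choose $D$ with $\|D\|$ least, and innermost subject to this. Say $D\subset\P_2$. Both disks that $\partial D$ bounds in $\P_1$ meet $K'$ at least $\|D\|$ times. So \eqref{eq:swap} gives a new choice of $\P_1$ which, after a small isotopy, meets $\P_2$ in fewer circles.

Put $P_i=\P_i\cap X$ and $P=P_1\cup P_2$, and set
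\[
N=-\chi(P)=p_1+p_2-4 .
\]

\subsection{The graphs $G_P$ and $G_Q$}

The next statement is Gabai's thin position lemma \cite[\S4(A)]{Gab}, in the form recorded in \cite[\S2]{How10}.

\begin{theorem}\label{thm:gabai}
After an isotopy of $P$, there is a sphere $\Q\subset S^3$ meeting the solid torus $N(K)$ in $q$ meridian disks, where $0<q\le2b$, with the following properties. The surface $Q=\Q\cap X$ is transverse to $P$, each component of $\partial Q$ meets each component of $\partial P$ once, and no arc of $P\cap Q$ is boundary-parallel in $P$.
\end{theorem}

Choose such a $\Q$ with the fewest circles in $P\cap Q$. No circle bounds a disk in $P$, for otherwise we could compress $\Q$ along an innermost such disk and keep a component that meets $K$. No circle bounds a disk in $Q$ either. An innermost one would bound a disk $R\subset\P_i$ with $\|R\|\le p_i/2$, and Lemma \ref{lem:half} would force $\|R\|=0$.

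The arcs of $P\cap Q$ are the edges of a graph $G_Q$ on $\Q$ and of a graph $G_P$ on $\P_1\cup\P_2$. The vertices are the disks that cap off $Q$ and $P$. Let $G_i\subset G_Q$ consist of all the vertices and of the edges lying in $P_i$. The \emph{faces} of a graph are the pieces obtained by cutting $Q$ or $P$ along its edges. The boundary of a face consists of sides of edges and of arcs on vertices, called \emph{corners}. By the choice of $\Q$, a disk face of $G_i$ has interior disjoint from $\P_i$. A disk face of $G_P$ has interior disjoint from $\Q$, and has at least two corners.

We identify the vertices of $G_Q$ with the points of $K\cap\Q$. The boundary of a vertex $u$ of $G_P$ is a parallel copy of $K$. An end of an edge is specified by a pair $(u,w)$ of vertices of $G_P$ and $G_Q$, and every pair occurs exactly once. Orient $K$, $P$ and $\Q$. Let $\sgn(w)$ be the sign of the intersection of $K$ with $\Q$ at $w$. Let $\sgn(u)$ be $+1$ or $-1$ according as $\partial u\subset\partial P$ runs with or against $K$. Signs alternate along $K$, and the signs of the vertices on $\P_i$ alternate along $K'$. The two ends of an edge are intersection points of $\partial P$ and $\partial Q$ of opposite sign. This is the \emph{parity rule}:
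\[
\sgn(u)\sgn(w)=-\sgn(u')\sgn(w')\quad\text{for an edge with ends $(u,w)$ and $(u',w')$.}
\]

\subsection{Great webs}

Regard $G_Q$ as a plane graph by fixing a point $\infty\in Q\setminus P$. For a set $S$ of its vertices, let $G_Q[S]$ be the induced subgraph. Let $\overline S$ consist of $S$ and all vertices in bounded complementary regions of $G_Q[S]$, and call $S$ \emph{full} if $\overline S=S$. Let $c_i(S)$ be the number of edges of $G_i$ with exactly one end in $S$, and put $c(S)=c_1(S)+c_2(S)$.

\begin{definition}
A \textnormal{great web} is a nonempty full set of vertices of $G_Q$, all of the same sign.
\end{definition}

The usual definition includes a bound on $c$. We state that separately, and prove it in Section \ref{sec:exist}.

\begin{proposition}\label{prop:exist}
There is a great web $V$ with $c(V)\le N$.
\end{proposition}

\section{Divisibility of Great Webs}\label{sec:div}

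\begin{proposition}\label{prop:div}
Let $V$ be a great web and $i\in\{1,2\}$. Then $c_i(V)\ge p_i-2$, and if equality holds then $l_i$ divides $|V|$.
\end{proposition}

Fix $V$ and $i$, and write $v=|V|$ and $p=p_i$. Number the vertices on $\P_i$ as $u_1,\dots,u_p$ in order along $K'$, with indices modulo $p$. An end $(u_x,w)$ has \emph{label} $x$. Let $H_k$ be the part of the filling solid torus from $u_k$ to $u_{k+1}$, so that each corner of $G_i$ runs along some $H_k$.

A \emph{Scharlemann cycle} is a disk face $\sigma$ of $G_i$ whose vertices have the same sign and whose corners all run along the same $H_k$. Its \emph{labels} are $k$ and $k+1$. Its edges, together with $u_k$ and $u_{k+1}$, form a connected graph $\Theta(\sigma)\subset\P_i$. The next lemma is standard; compare \cite{How10} for (1) and (3).

\begin{lemma}\label{lem:sch}
Let $\sigma$ be a Scharlemann cycle.
\begin{enumerate}
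\item $\sigma$ has $l_i$ edges.
\item Every component $\Delta$ of $\P_i\setminus\Theta(\sigma)$ has $\|\Delta\|\le p/2-1$.
\item Every Scharlemann cycle has the same two labels as $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\sigma$ has $l$ edges. Tube $\P_i$ along $H_k$. The curve $\partial\sigma$ runs $l$ times over the tube in one direction, so compressing along $\sigma$ gives a sphere $\Sigma$ with $\|\Sigma\|=p-2$. Pushed off $\P_i$, it cobounds with $\P_i$ a twice-punctured lens space of order $l$ (or $S^3$, if $l=1$). By minimality $\Sigma$ does not separate $L_i$ from $Z$. So this lens space is $L_i$, which proves (1). If instead we push $\Sigma$ off $\P_i$ except along a slightly shrunken copy of $\Delta$, Lemma \ref{lem:half} gives (2).

If $\sigma'$ had a different pair of labels, $\Theta(\sigma)$ and $\Theta(\sigma')$ would share at most one vertex. Apart from that vertex, $\Theta(\sigma')$ would lie in one component $\Delta$ of $\P_i\setminus\Theta(\sigma)$, and $\P_i\setminus\Delta$ would lie in one component $\Delta'$ of $\P_i\setminus\Theta(\sigma')$. Then $\|\Delta\|+\|\Delta'\|\ge p-1$, contrary to (2).
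\end{proof}

Let $\Lambda$ be the subgraph of $G_i$ induced by $V$. As $V$ is full, the bounded complementary regions of $\Lambda$ are faces of $G_i$. A \emph{ghost} is an edge of $G_i$ with exactly one end in $V$, and its label is the label of that end.

\begin{lemma}\label{lem:ghost}
If no ghost has label $x$, then some bounded face of $\Lambda$ is a Scharlemann cycle, and $x$ is one of its labels.
\end{lemma}

\begin{proof}
\emph{Counting faces.} Renumber so that $x=0$, and give a corner along $H_k$ the \emph{height} $k\in\{0,\dots,p-1\}$. Since the vertices of $V$ have one sign, we can orient $\Q$ so that face boundaries traverse each corner at $V$ from $u_k$ to $u_{k+1}$. Consider an edge of $\Lambda$ with labels $a$ and $a'$. These have opposite parity, by the parity rule. One side of the edge leads from height $a-1$ to height $a'$, and the other from $a'-1$ to $a$ (modulo $p$). In particular, all heights in a face have the same parity.

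Call a side an \emph{ascent} if the height strictly increases along it. An edge with a label $0$ has no ascent, and any other edge has exactly one. If $\Lambda$ has $E$ edges, then $v$ of them have a label $0$, so there are $E-v$ ascents. By Euler's formula $\Lambda$ has at least $E-v+1$ bounded disk faces. One of these has no ascent, so it has constant height $k$ and is a Scharlemann cycle.

Suppose for a contradiction that $x\notin\{k,k+1\}$, so that $p\ge4$. Let $m$ be the number of edges of $\Lambda$ with labels $k$ and $k+1$. Each has an ascent from $k-1$ to $k+1$. The other ascents number $E-v-m$, so at least $m+1$ bounded disk faces contain none of those. Such a face is either a Scharlemann cycle, or its set of heights is $\{k-1,k+1\}$, in which case we call it \emph{two-cornered}. If there are $s$ faces of the first kind and $t$ of the second, then
\[
s+t\ge m+1 .
\]

\emph{Choosing two faces.} Renumber again so that $k=1$. By Lemma \ref{lem:sch}(3), the $s$ Scharlemann cycles use disjoint sets of the $m$ edges joining $u_1$ to $u_2$. Hence $t\ge1$. The two-cornered faces have their corners along $H_0$ and $H_2$, and no two of them share an edge. Each has an edge joining $u_1$ to $u_2$ and an edge joining $u_3$ to $u_0$. So $u_0$ and $u_3$ lie in the same one of the regions into which $u_1$, $u_2$ and the $m$ edges divide $\P_i$. Number these edges $e_1,\dots,e_m$ in order, so that this region lies between $e_m$ and $e_1$. It contains all other edges of two-cornered faces.

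Let $j$ be least such that every two-cornered face has an edge among $e_1,\dots,e_j$. Then let $h$ be greatest such that every two-cornered face has an edge among $e_h,\dots,e_j$. This range contains at least $t\ge m-s+1$ edges, so it omits fewer than $s$. Therefore it contains all the edges of some Scharlemann cycle $\sigma$, and in particular $h<j$. By the choice of $j$ and $h$, there are two-cornered faces $B$ and $B'$ such that
\begin{itemize}
\item $B$ contains $e_j$ but none of $e_1,\dots,e_{j-1}$;
\item $B'$ contains $e_h$ but none of $e_{h+1},\dots,e_j$.
\end{itemize}
Let $R\subset\P_i$ be the rectangle between $e_h$ and $e_j$ that misses $u_0$. Its interior misses $B$ and $B'$. The vertices outside $R$, other than $u_1$ and $u_2$, lie in one component of $\P_i\setminus\Theta(\sigma)$. So Lemma \ref{lem:sch}(2) gives
\begin{equation}\label{eq:big}
\|R\|\ge p/2-1 .
\end{equation}

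\emph{Building a sphere.} Tube $\P_i$ along $H_0$ and $H_2$ to get a genus two surface $F$ with $\|F\|=p-4$. Each of the disjoint curves $\partial B,\partial B'\subset F$ crosses each of the circles $\partial u_0,\dots,\partial u_3$, always in the same direction. So both curves are nonseparating.

We claim that the component of $F\setminus(\partial B\cup\partial B')$ containing the interior of $R$ is planar. This is clear if there is only one component. Otherwise the two curves cobound an annulus. The four circles meet this annulus in spanning arcs, since each curve crosses them in one direction only, and so they cut it into rectangles. The rectangle with side $e_h$ lies in $\P_i$ and misses $u_0$. Its opposite side is an edge $e_n$ of $B$. As $n\ge j$, this rectangle contains $R$, which proves the claim.

Cap off the planar component with parallel copies of $B$ and $B'$. The result is a sphere $\Sigma$ with $\|\Sigma\|\le p-4$, which we can push off $\P_i$ except along a slightly shrunken copy of $R$. Lemma \ref{lem:half} gives $\|R\|\le p/2-2$, contradicting \eqref{eq:big}.
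\end{proof}

The count that finishes the proposition is Zufelt's.

\begin{proof}[Proof of Proposition \ref{prop:div}]
Suppose there are at most $p-2$ ghosts. By Lemma \ref{lem:ghost}, $\Lambda$ has a Scharlemann cycle $\sigma$, say with labels $1$ and $2$. By Lemmas \ref{lem:ghost} and \ref{lem:sch}(3), every other label has a ghost. Thus $c_i(V)=p-2$, with one ghost for each label other than $1$ and $2$.

Now view the edges of $\Lambda$ on $\P_i$. Each joins vertices of opposite sign. The vertices $u_1$ and $u_2$ have valence $v$, and all others have valence $v-1$. Let $\Delta$ be a component of $\P_i\setminus\Theta(\sigma)$, and let $n_1,n_2$ be the numbers of these edges in $\Delta$ that end at $u_1,u_2$. Counting the edges in $\Delta$ by their positive ends and by their negative ends gives $n_1\equiv n_2\pmod{v-1}$. Both numbers lie between $0$ and $v-l_i\le v-2$, so $n_1=n_2$.

The vertices of $\sigma$ cut $K$ into $l_i$ arcs. Let $n(w)$ be the number of points of $V$ interior to the arc that starts at $w$. Take an edge of $\sigma$, with ends $(u_1,w)$ and $(u_2,w')$. Since $u_1$ and $u_2$ have opposite signs, moving from these two ends in the direction of $K$ leads along the same region $\Delta$. Hence $n(w)=n_1=n_2=n(w')$. So $n(w)$ has the same value $n$ all the way around $\sigma$, and $v=l_i(n+1)$.
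\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:exist} gives a great web $V$ with $c_1(V)+c_2(V)\le(p_1-2)+(p_2-2)$. So equality holds in Proposition \ref{prop:div} for both $i=1$ and $i=2$, and $l_1l_2$ divides $|V|$. The vertices of $V$ have one sign, and therefore
\[
6\le l_1l_2=|r|\le|V|\le q/2\le b. \qedhere
\]
\end{proof}

\section{Existence of Great Webs}\label{sec:exist}

It remains to prove Proposition \ref{prop:exist}. Let $W$ be a nonempty set of vertices of $G_Q$. A \emph{type} on $W$ is a choice of direction, thought of as uphill, on each arc into which $W$ cuts $K$. It is \emph{trivial} if all the arcs point the same way along $K$. A nontrivial type has a nonempty set $C\subset W$ of local maxima and a nonempty set $A\subset W$ of local minima.

Let $G_P(W)$ be the subgraph of $G_P$ formed by the edges with at least one end in $W$. Each corner of $G_P(W)$ runs parallel to part of a single arc of $K\setminus W$, and so inherits a direction. A disk face is \emph{directed} if its corners all point the same way around it. The type is \emph{good} if $G_P(W)$ has no directed disk face. (Gordon and Luecke would say that the type is not represented.)

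\begin{lemma}\label{lem:link}
The set of all vertices of $G_Q$ has a nontrivial good type.
\end{lemma}

\begin{proof}
Let $Y=\Q\cup N(K)$. For each arc $\alpha$ of $K\setminus\Q$, close up $\alpha$ by a path in $\Q$ to form a loop $\widehat\alpha\subset Y$. Let $\delta\subset S^3\setminus Y$ be a link consisting of one meridian of each arc, so that every $\lk(\widehat\alpha,\delta)$ is odd. Whenever $\delta$ meets a disk face of $G_P$ in two or more points, remove two of them by banding $\delta$ to itself along an arc in that face. We ignore orientations while doing so. The bands miss $Y$, so the linking numbers remain odd. In the end $\delta$ meets each disk face at most once.

Now orient $\delta$ arbitrarily, and direct each $\alpha$ so that $\lk(\widehat\alpha,\delta)\ge1$. The boundary of a directed disk face $f$ would be homologous in $Y$ to $\pm(\widehat\alpha_1+\dots+\widehat\alpha_n)$, with one term for each of its $n\ge2$ corners. Then $|\lk(\partial f,\delta)|\ge2$, although $\delta$ meets $f$ at most once. So the type is good.

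If it is trivial, reverse all the arcs on one side of $\Q$. The new type is nontrivial. It is still good, because each disk face lies on one side of $\Q$.
\end{proof}

Given a type, call a side of an edge a \emph{peak} if both adjacent corners point toward it, a \emph{valley} if both point away from it, and \emph{straight} otherwise. Peaks and valleys alternate around a disk face, so the face is directed exactly when it has no valley.

\begin{lemma}\label{lem:count}
Fix a good type on $W$.
\begin{enumerate}
\item If it is nontrivial, then $c(A)\le N$ or $c(C)\le N$.
\item If it is trivial, then at most $N$ edges of $G_P(W)$ join vertices of $G_Q$ of opposite sign.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G_P(W)$ has $E$ edges, then its faces have total Euler characteristic $E-N$, so at least $E-N$ of them are disks. Each disk has a peak and a valley. Hence at most $2N$ of the $2E$ sides are straight.

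For (1), an edge with exactly one end in $A\cup C$ has one straight side, and an edge from $A$ to $C$ has two. Thus $c(A)+c(C)\le2N$. For (2), such an edge joins vertices of $G_P$ of the same sign by the parity rule, so both of its sides are straight.
\end{proof}

The next lemma passes from $W$ to a smaller set. By reversing all directions, it also holds with $A$ and $C$ interchanged.

\begin{lemma}\label{lem:derive}
Fix a nontrivial good type on $W$, and let $C\subset W'\subset W$. Suppose that every edge with an end in $W'\setminus C$ has its other end in $W'\cup A$. Then $W'$ has a good type, which is trivial only if all vertices of $A\cup(W'\setminus C)$ have the same sign.
\end{lemma}

\begin{proof}
Let $I$ be one of the closed arcs into which $W'$ cuts $K$. The old type has no maximum inside $I$. So $I$ has a unique lowest point $m(I)$, which is either an endpoint or an interior point belonging to $A$. Define the new type by directing $I$ with $K$ or against $K$ according to the sign of $m(I)$. Every vertex of $A\cup(W'\setminus C)$ is $m(I)$ for some $I$, which gives the last assertion.

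Suppose that a disk face $f$ of $G_P(W')$ is directed for the new type. Then $\sgn(u)\sgn(m(I))$ has the same value for all corners of $f$, where $u$ and $I$ are the vertex and the arc belonging to the corner. Say that a point of a corner is \emph{low} if it corresponds to $m(I)$. By the parity rule,
\begin{equation}\label{eq:low}
\text{no edge in $f$ or on its boundary joins two low points of corners of $f$.}
\end{equation}

Cut $f$ along all edges inside it that have an end in $A$. If there are $d$ of them, we obtain $d+1$ disks. Each corner of these disks has a direction in the old type, and we count valleys for that type. By \eqref{eq:low}, none of the $d$ edges has both ends in $A$, so each contributes at most one valley.

Now suppose that a side on the boundary of $f$ is a valley. Its edge has an end in $W'$, and that end is not in $C$ because a corner rises from it. So the other end is in $W'\cup A$. At both ends, then, a corner rises from an endpoint of its arc $I$ or from a minimum. Both ends are therefore low, contrary to \eqref{eq:low}.

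There are thus at most $d$ valleys, so one of the $d+1$ disks is directed for the old type. Cutting it along any remaining edges of $G_P(W)$ gives a directed disk face of $G_P(W)$. This contradicts the goodness of the old type.
\end{proof}

For any set $S$ of vertices, $\overline S$ is the smallest full set containing $S$. We need two more properties of this operation.
\begin{enumerate}
\item[(a)] An edge with an end in $\overline S\setminus S$ has its other end in $\overline S$.
\item[(b)] If $S$ is nonempty and $S'\subset\overline S\setminus S$, then $\overline{S'}$ is a proper subset of $\overline S$.
\end{enumerate}
The first is immediate from planarity. For the second, $G_Q[S']$ misses the unbounded region of $G_Q[S]$ and the vertices on its frontier, so those vertices are not in $\overline{S'}$.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
It is enough to find a nonempty set $S$ such that
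\begin{equation}\label{eq:goal}
c(S)\le N,\quad\text{and each of $S$ and $\overline S\setminus S$ has vertices of only one sign.}
\end{equation}
Indeed, among the vertex sets of the components of $G_Q[S]$ and $G_Q[\overline S\setminus S]$, choose $V$ with $\overline V$ minimal. If $V$ were not full, $\overline V\setminus V$ would contain another such set, contradicting minimality by (b). So $V$ is a great web. By (a), every edge leaving $V$ has exactly one end in $S$, and so $c(V)\le c(S)\le N$.

By Lemma \ref{lem:link}, some full set has a nontrivial good type. Choose a minimal such set $W$, and such a type on it. Then every good type on a full proper subset of $W$ is trivial. Both $\overline A$ and $\overline C$ are contained in $W$, and there are two cases.

\emph{Case 1: neither $\overline A$ nor $\overline C$ equals $W$.} By (a), Lemma \ref{lem:derive} applies to $W'=\overline C$. The resulting type is trivial, so $A\cup(\overline C\setminus C)$ has one sign. Symmetrically, $C\cup(\overline A\setminus A)$ has one sign. By Lemma \ref{lem:count}(1), either $A$ or $C$ satisfies \eqref{eq:goal}.

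\emph{Case 2: one of them, say $\overline C$, equals $W$.} Let $W'=\overline{W\setminus C}$. This full set contains $A$, and it is a proper subset of $W$ by (b). Applying (a) to $C$ and to $W\setminus C$, we see that every edge with an end in $W'$ has its other end in $W=W'\cup C$. So Lemma \ref{lem:derive} applies with $A$ and $C$ interchanged. It shows that the trivial type on $W'$ is good, and that $C\cup(W'\setminus A)=W\setminus A$ has one sign, say positive.

If all of $W$ is positive, then $A$ or $C$ satisfies \eqref{eq:goal} by Lemma \ref{lem:count}(1). Otherwise let $S$ be the set of negative vertices of $W$. Since $S\subset A\subset W'$, every edge leaving $S$ belongs to $G_P(W')$ and ends at a positive vertex of $W$. Lemma \ref{lem:count}(2) gives $c(S)\le N$. Finally, $\overline S\setminus S\subset W\setminus S$ is positive, so $S$ satisfies \eqref{eq:goal}.
\end{proof}

\end{document}
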